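\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{colonequals}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{innerthm}{Theorem}
\newenvironment{letterthm}[1]{\renewcommand\theinnerthm{#1}\innerthm}{\endinnerthm}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{innerquestion}{Question}
\newenvironment{letterquestion}[1]{\renewcommand\theinnerquestion{#1}\innerquestion}{\endinnerquestion}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Xcal}{\mathcal{X}}
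\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\tp}{\operatorname{top}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Shuffle subdivisions]{Shuffle subdivisions:\\ the bipermutahedron as a truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the bipermutahedron is obtained from a product of two simplices by truncating faces, answering a question of Backman and Castillo. Equivalently, the bipermutahedral variety is an iterated blowup of a product of two projective spaces along smooth centres. We deduce this from a factorisation theorem for shuffle subdivisions, a generalisation of barycentric subdivisions which records the order type of a point configuration on a half-line. As applications, we obtain a monomial basis for the Chow ring which is permuted by the symmetric group, and a basis of polytopes for the deformations of the bipermutahedron.
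\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
\noindent Fix a set $E$ of size $n \geq 2$ and let $N_E \colonequals \Z^E/\Z(1,\ldots,1)$. Two smooth projective fans underlie the Hodge theory of matroids on $E$:
\begin{align*}
&\text{The permutahedral fan $\Sigma_E$ on $N_E$, which contains the Bergman fans.}\\
&\text{The bipermutahedral fan $\Sigma_{E,E}$ on $N_E \times N_E$, which contains the conormal fans.}
\end{align*}
The first is the normal fan of the polytope obtained from a simplex by truncating its faces in order of increasing dimension. This description gives direct access to its Chow ring and its Picard group. The second was introduced by Ardila--Denham--Huh in their proof of the log-concavity conjectures of Brylawski and Dawson \cite{ADH}. They realise it as a normal fan by writing down a polytope directly.

Backman--Castillo ask whether the bipermutahedron can also be produced from a simpler polytope by a sequence of truncations, and they record several unsuccessful attempts \cite[Section~8.6]{BC}. We show that it can. The depth of a truncation is a free parameter, so throughout we consider polytopes up to equality of normal fans.

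\subsection{Truncations} Write $e_i$ and $f_i$ for the images of the standard basis vectors in the two factors of $N_E \times N_E$. For $S \subseteq E$ write $\Delta_S$ for the simplex with vertex set $S$.

Our starting polytope is $\Delta_E \times \Delta_E$, in a position which does not respect the given product structure on the lattice. The facet normals of its two factors are
\begin{equation} \label{eqn: sheared rays} \{ e_i : i \in E \} \qquad \text{and} \qquad \{ e_i - f_i : i \in E \}. \end{equation}

\begin{letterthm}{W}[Theorem~\ref{thm: bipermutahedron}] \label{thm: W} Consider the faces $\Delta_{E \setminus B} \times \Delta_{E \setminus C}$ of $\Delta_E \times \Delta_E$, where $B$ and $C$ are disjoint proper subsets of $E$ with $|B|+|C| \geq 2$. Truncating these faces in order of decreasing
\[ |B| + 2|C| \]
produces a polytope with normal fan $\Sigma_{E,E}$. In particular, the bipermutahedral variety is an iterated blowup of $\PP^{n-1} \times \PP^{n-1}$ along smooth centres invariant under the symmetric group $S_E$.
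\end{letterthm}

Unlike for the permutahedron, the faces are not ordered by dimension. Both the starting polytope and the ordering break the symmetry exchanging the two factors of $N_E \times N_E$, which reappears in the final fan.

\subsection{Strands and shuffles} Theorem~\ref{thm: W} is a case of a statement about arbitrary smooth fans. Arrange the rays of such a fan $\Sigma$ into totally ordered \textbf{strands}. A point of $|\Sigma|$ assigns a length to every ray. Laying the lengths in each strand end to end, starting from a common origin, gives a point configuration on $\R_{\geq 0}$. The \textbf{shuffle subdivision} $\Sh(\Sigma)$ stratifies $|\Sigma|$ by the order type of this configuration (Section~\ref{sec: shuffles}).

\begin{letterthm}{X}[Theorem~\ref{thm: factorisation}] Every shuffle subdivision is a composite of ordinary star subdivisions. The centres are the cones of $\Sigma$ containing at most one ray from each strand.
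\end{letterthm}

The fan of $(\PP^{n-1})^k$ has a natural arrangement into $n$ strands of length $k$. We denote the shuffle subdivision by $\Sigma_E^{(k)}$. For $k=1$ this is $\Sigma_E$, and for $k=2$ we identify it with $\Sigma_{E,E}$ (Section~\ref{sec: simplices}).

\subsection{Bases} The factorisation is explicit enough to compute with.

\begin{letterthm}{Y}[Theorems~\ref{thm: monomial basis} and \ref{thm: polytopal basis}] For every $k \geq 1$, the integral Chow ring of $\Sigma_E^{(k)}$ has an explicit monomial basis which is permuted by $S_E$. The Picard group has an explicit basis of nef classes, each represented by a subpolytope of $(\Delta_E)^k$.
\end{letterthm}

For $k=2$ the second statement writes every deformation of the bipermutahedron, uniquely up to translation, as a signed Minkowski sum of a fixed list of $0/1$-polytopes.

\subsection{Conormal fans} The product of two permutahedra is another natural starting point. For $n \geq 3$ it cannot be truncated to the bipermutahedron (Proposition~\ref{prop: obstruction}). It does however lead to a close substitute.

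\begin{letterthm}{Z}[Theorem~\ref{thm: flag model}] A canonical sequence of edge subdivisions of $\Sigma_E \times \Sigma_E$ produces a flag fan which has the same rays and the same $f$-vector as $\Sigma_{E,E}$, and which refines the harmonic fan.
\end{letterthm}

This sequence restricts to every product of two Bergman fans (Corollary~\ref{cor: conormal}).

\subsection{Prospects} The conormal fan of a matroid is a subfan of $\Sigma_{E,E}$, but its support need not be a union of cones of the fan spanned by \eqref{eqn: sheared rays}. Theorem~\ref{thm: W} therefore does not simply restrict to it.

\begin{letterquestion}{A} Does the basis of Theorem~\ref{thm: monomial basis} have an analogue for the conormal Chow ring of an arbitrary matroid? \end{letterquestion}

The proof of Theorem~\ref{thm: flag model} is specific to two factors.

\begin{letterquestion}{B} For $k \geq 3$, is there a smooth flag fan with the same rays and $f$-vector as $\Sigma_E^{(k)}$? \end{letterquestion}

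\subsection{Neighbouring constructions}

\subsubsection{Wonderful models} If every strand consists of a single ray, the shuffle subdivision is the barycentric subdivision. Our factorisation is then the classical one, which is the toric counterpart of the maximal wonderful model of De Concini--Procesi \cite{DCP}. For $k=1$ our monomial basis is that of Feichtner--Yuzvinsky \cite{FY}, and our polytopal basis is the basis of simplices \cite{Postnikov,ABD}. These are the models for Theorem~Y. Polytopal bases for general barycentric subdivisions are the subject of \cite{BC}.

\subsubsection{Equatorial spheres} The simplicial complex underlying $\Sigma_E^{(k)}$ is the equatorial sphere which Reiner--Welker attach to a disjoint union of $n$ chains with $k$ elements each \cite{RW}. Its polytopality and its $h$-polynomial are instances of their results. For $k=2$, Ardila relates the bipermutahedral fan to a triangulation of a product of triangles, computes its $h$-polynomial, and gives inequalities for its deformation cone \cite{Ardila}. Our contribution is the factorisation into blowups, together with the resulting bases.

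\subsubsection{Projective bundles} The morphisms from the bipermutahedral variety to projective spaces already appear in \cite{ADH}. They are used by Larson--Partida, who treat $\Sigma_{E,E}$ as a tropical model for a projective bundle over the permutahedral variety \cite{LP}. The fan is also used by Bath--Denham--Schulze--Walther to resolve configuration hypersurfaces \cite{BDSW}.

\subsubsection{Greedy algorithms} Star subdividing a fan along a list of its cones amounts to expanding each vector greedily. For two strands, the expansion in Lemma~\ref{lem: order type} is the northwest corner rule for transportation problems. The ordering in Section~\ref{sec: permutahedra} is similarly modelled on Hoffman's Monge sequences \cite{Hoffman}.

\section{Shuffles} \label{sec: shuffles}

\noindent Let $\Sigma$ be a smooth fan on a lattice $N$. We identify each cone with the set of its primitive ray generators.

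\begin{definition} A \textbf{threading} of $\Sigma$ is a labelling of its primitive ray generators, without repetition, as
\[ r_{i,c} \qquad (i \in E,\ 1 \leq c \leq k_i). \]
The sequence $r_{i,1},\ldots,r_{i,k_i}$ is the $i$th \textbf{strand}.
\end{definition}

Fix a threading, and give $L \colonequals \prod_{i \in E} \{0,1,\ldots,k_i\}$ the product order. For $x \in L$ set
\[ \sigma_x \colonequals \{ r_{i,x(i)} : x(i) > 0 \}, \qquad v_x \colonequals \sum_{r \in \sigma_x} r, \]
and consider the subposet
\[ \Xcal \colonequals \{ x \in L : x \neq 0 \text{ and } \sigma_x \in \Sigma \}. \]
For a chain $Y \subseteq \Xcal$ write $\sigma_Y \colonequals \bigcup_{y \in Y} \sigma_y$. The chain is \textbf{admissible} if $\sigma_Y \in \Sigma$. The empty chain is allowed.

\begin{definition} \label{def: shuffle} The \textbf{shuffle subdivision} $\Sh(\Sigma)$ is the collection of cones spanned by $\{v_y : y \in Y\}$, as $Y$ ranges over the admissible chains.
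\end{definition}

Theorem~\ref{thm: factorisation} will show that this is a smooth fan. First we interpret it in terms of point configurations. Every $p \in |\Sigma|$ has a unique expression $p = \sum t_{i,c}\, r_{i,c}$ in which the coefficients are non-negative and supported on a cone of $\Sigma$. Define
\[ s_{i,c} \colonequals t_{i,c} + t_{i,c+1} + \cdots + t_{i,k_i}, \qquad s_{i,k_i+1} \colonequals 0. \]
These functions are linear on the cones of $\Sigma$. The \textbf{order type} of $p$ is the total preorder on the labelled points $s_{i,c}(p) \in \R_{\geq 0}$ together with the origin.

\begin{lemma} \label{lem: order type} The relative interiors of the cones of $\Sh(\Sigma)$ are exactly the loci in $|\Sigma|$ of constant order type.
\end{lemma}

\begin{proof} Given $p$, let $\lambda_1 > \cdots > \lambda_m$ be the distinct positive values of the $s_{i,c}$ and put $\lambda_{m+1}=0$. Let $x_j(i)$ be the largest $c$ with $s_{i,c} \geq \lambda_j$, or zero if there is none. Then $0 < x_1 < \cdots < x_m$, and this chain carries the same information as the order type.

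For $c \geq 1$ we have $x_j(i) = c$ if and only if $s_{i,c+1} < \lambda_j \leq s_{i,c}$. The sum of $\lambda_j - \lambda_{j+1}$ over such $j$ is $t_{i,c}$. Hence the union of the $\sigma_{x_j}$ is the support of $t$, so the chain is admissible, and
\[ p = \sum_{j=1}^m (\lambda_j - \lambda_{j+1})\, v_{x_j}. \]
Conversely, suppose that $p = \sum_j a_j v_{x_j}$ for an admissible chain $x_1 < \cdots < x_m$ and coefficients $a_j > 0$. By admissibility $t_{i,c}$ is the sum of those $a_j$ with $x_j(i)=c$, and so
\begin{equation} \label{eqn: s on cone} s_{i,c} = \sum_{j \,:\, x_j(i) \geq c} a_j. \end{equation}
Since the chain is strictly increasing and $x_1 \neq 0$, the positive values of the $s_{i,c}$ are precisely the tails $a_j + \cdots + a_m$. The procedure above therefore returns the given chain.
\end{proof}

\begin{example} \label{ex: running} Take three strands of length two, and suppose that $p$ has coordinates
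\[ (t_{1,1},t_{1,2}) = (2,1), \qquad (t_{2,1},t_{2,2}) = (0,2), \qquad (t_{3,1},t_{3,2}) = (4,0). \]
We draw each strand as a subdivided interval:
\[
\begin{tikzpicture}[xscale=1.7,yscale=0.8]
\foreach \x in {0,1,2,3,4} \draw[dashed,gray] (\x,-0.5) -- (\x,2.7);
\draw[thick] (0,2) -- (3,2);
\draw[thick] (0,1) -- (2,1);
\draw[thick] (0,0) -- (4,0);
\foreach \x/\y in {0/2,1/2,3/2,0/1,2/1,0/0,4/0} \node at (\x,\y) {$\bullet$};
\node[above] at (0.5,2) {\small$r_{1,2}$};
\node[above] at (1.5,2) {\small$r_{1,1}$};
\node[above] at (0.5,1) {\small$r_{2,2}$};
\node[above] at (0.5,0) {\small$r_{3,1}$};
\node at (0.5,-0.7) {\small$221$};
\node at (1.5,-0.7) {\small$121$};
\node at (2.5,-0.7) {\small$101$};
\node at (3.5,-0.7) {\small$001$};
\end{tikzpicture}
\]
Reading off the columns gives $p = v_{221} + v_{121} + v_{101} + v_{001}$.
\end{example}

\section{Blowups} \label{sec: blowups}

\noindent In this section we interpolate between $\Sigma$ and $\Sh(\Sigma)$. In the picture of Example~\ref{ex: running}, an intermediate fan slices off some columns from the left and leaves the remaining segments intact. We then follow the Chow ring through the interpolation.

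\subsection{Preliminaries} We use the following standard facts. See \cite[Section~3.3]{CLS} for the toric geometry.

\subsubsection{Star subdivisions} Let $\sigma$ be a nonzero cone of a smooth fan and let $v$ be the sum of its generators. The \textbf{ordinary star subdivision} at $\sigma$ consists of the cones not containing $\sigma$, together with the cones
\[ \{v\} \cup \rho \qquad \text{where $\sigma \not\subseteq \rho$ and $\rho \cup \sigma$ is a cone.} \]
It is a smooth fan, and corresponds to the blowup of the orbit closure $V(\sigma)$. If $\sigma$ is a ray, the operation only renames that ray. If $\sigma$ is two-dimensional, we call it an \textbf{edge subdivision}.

Suppose the fan is the inner normal fan of a polytope $P$, so that $v$ attains its minimum $a$ on the face dual to $\sigma$. The \textbf{truncation} of this face is $P \cap \{ v \geq a + \varepsilon\}$ for small $\varepsilon > 0$. Its normal fan is the star subdivision.

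\subsubsection{Blowup formula} \label{sec: blowup formula} Let $Z$ be an orbit closure of codimension $d \geq 1$ in a smooth complete toric variety $W$. Let $\pi$ be the blowup of $Z$, with exceptional divisor $D$. Take a basis $\{\beta\}$ of $A^*(W)$, and classes $\{\alpha\}$ on $W$ which restrict to a basis of $A^*(Z)$. Then the classes
\[ \pi^*\beta, \qquad D^a \cdot \pi^*\alpha \quad (1 \leq a < d) \]
form a basis for the integral Chow ring of the blowup \cite[Theorem~3.3 and Proposition~6.7]{Fulton}.

\subsection{Intermediate fans} Fix a threaded smooth fan $\Sigma$. For $\tau \in \Sigma$ define $\tp(\tau) \in L$ by letting $\tp(\tau)(i)$ be the largest $c$ with $r_{i,c} \in \tau$, or zero if there is none. By construction
\begin{equation} \label{eqn: top} \sigma_{\tp(\tau)} \subseteq \tau, \qquad \text{and} \qquad \sigma_x \subseteq \tau \ \Rightarrow\ x \leq \tp(\tau). \end{equation}
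In particular $\tp(\tau) \in \Xcal$ whenever $\tau \neq \emptyset$.

\begin{definition} \label{def: pairs} Let $U \subseteq \Xcal$ be an upper set. A \textbf{$U$-pair} $(Y,\tau)$ consists of a chain $Y \subseteq U$ and a cone $\tau \in \Sigma$ such that:
\begin{enumerate}[label=(\roman*)]
\item $\tau \cup \sigma_Y \in \Sigma$.
\item $\tp(\tau) \notin U$.
\item $\tp(\tau) \leq y$ for all $y \in Y$.
\end{enumerate}
Its cone is spanned by $\{v_y : y \in Y\} \cup \tau$. Let $\Sigma_U$ denote the collection of these cones.
\end{definition}

Clearly $\Sigma_\emptyset = \Sigma$. For $U = \Xcal$ condition (ii) forces $\tau = \emptyset$, and so $\Sigma_\Xcal = \Sh(\Sigma)$.

\begin{theorem} \label{thm: factorisation} For every upper set $U \subseteq \Xcal$, the collection $\Sigma_U$ is a smooth fan whose cones correspond bijectively to the $U$-pairs. If $x$ is maximal in $\Xcal \setminus U$ then $\sigma_x \in \Sigma_U$, and $\Sigma_{U \cup \{x\}}$ is the ordinary star subdivision of $\Sigma_U$ at $\sigma_x$.

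Consequently $\Sh(\Sigma)$ is obtained from $\Sigma$ by star subdividing the cones $\sigma_x$ for $x \in \Xcal$, in any order which lists larger elements of $\Xcal$ before smaller ones.
\end{theorem}

\begin{proof} We induct on $|U|$. Assume the first assertion for $U$, let $x$ be maximal in $\Xcal \setminus U$, and put $U^\prime = U \cup \{x\}$. This is an upper set in which $x$ is minimal, and every nonempty upper set arises in this way.

Since $\tp(\sigma_x) = x \notin U$, the pair $(\emptyset,\sigma_x)$ is a $U$-pair and so $\sigma_x \in \Sigma_U$. By \eqref{eqn: top} and the maximality of $x$, every $U$-pair $(Y,\tau)$ satisfies
\begin{equation} \label{eqn: contains centre} \sigma_x \subseteq \tau \quad \Longleftrightarrow \quad \tp(\tau) = x. \end{equation}
The cones of $\Sigma_U$ which do not contain $\sigma_x$ are therefore given by the $U$-pairs with $\tp(\tau) \neq x$. These are exactly the $U^\prime$-pairs whose chain does not contain $x$.

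The remaining cones of the star subdivision are obtained by adjoining $v_x$ to the cone of a pair $(Y,\tau)$ such that
\begin{equation} \label{eqn: new cones} \sigma_x \not\subseteq \tau \qquad \text{and} \qquad (Y,\tau \cup \sigma_x) \text{ is a $U$-pair.} \end{equation}
It remains to show that, for $Y \subseteq U$, this condition holds if and only if $(\{x\} \cup Y,\tau)$ is a $U^\prime$-pair.

Assume \eqref{eqn: new cones}. Then $\tp(\tau \cup \sigma_x) = x$ by \eqref{eqn: contains centre}. Condition (iii) shows that $\{x\} \cup Y$ is a chain with least element $x$. We also have $\tp(\tau) \leq x$, and the inequality is strict because $\sigma_x \not\subseteq \tau$. Since $x$ is minimal in $U^\prime$ it follows that $\tp(\tau) \notin U^\prime$. Condition (i) is the same for both pairs, so $(\{x\} \cup Y,\tau)$ is a $U^\prime$-pair.

Conversely, let $(\{x\} \cup Y,\tau)$ be a $U^\prime$-pair. Minimality makes $x$ the least element of the chain. Conditions (ii) and (iii) give $\tp(\tau) < x$, so $\sigma_x \not\subseteq \tau$ by \eqref{eqn: top}. Finally $\tp(\tau \cup \sigma_x) = x$ lies outside $U$ and below every element of $Y$. This gives \eqref{eqn: new cones}.
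\end{proof}

\begin{remark} \label{rmk: rank} Write $|x| = \sum_i x(i)$ and take $U = \{ x \in \Xcal : |x| > m\}$. By \eqref{eqn: contains centre} no cone of $\Sigma_U$ contains $\sigma_x$ for two different $x$ with $|x| = m$. The corresponding centres are disjoint, and can be blown up simultaneously.
\end{remark}

\subsection{Chow rings} Suppose now that $\Sigma$ is complete. For each $\tau \in \Sigma$ choose a set $\Bcal(\tau) \subseteq A^*(\Sigma)$ which restricts to a basis of $A^*(V(\tau))$. This is possible because the latter is a free abelian group onto which $A^*(\Sigma)$ surjects.

For $y \in U$ let $D_y$ be the divisor on the toric variety of $\Sigma_U$ corresponding to $v_y$. The later centres $\sigma_x$ do not contain $v_y$, so $D_y$ pulls back to $D_y$ under the later blowups. We suppress pullbacks from the notation. For $x,y \in L$ put
\[ d(x,y) \colonequals \# \{ i \in E : x(i) \neq y(i) \}. \]

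\begin{proposition} \label{prop: chow} The ring $A^*(\Sh(\Sigma))$ has a $\Z$-basis consisting of the classes
\[ D_{x_1}^{a_1} \cdots D_{x_m}^{a_m} \cdot \beta, \]
where $Y = \{x_1 < \cdots < x_m\}$ is an admissible chain, $\beta \in \Bcal(\sigma_Y)$, and $1 \leq a_j < d(x_{j-1},x_j)$ with $x_0 = 0$.
\end{proposition}

\begin{proof} We prove a statement which also covers the centres. Let $U$ be an upper set and let $\tau \in \Sigma$ satisfy $\tp(\tau) \notin U$. Then $\tau \in \Sigma_U$, and we write $V_U(\tau)$ for its orbit closure. We claim that $A^*(V_U(\tau))$ has a basis given by the restrictions of the classes $D_{x_1}^{a_1} \cdots D_{x_m}^{a_m} \beta$, where
\[ \tp(\tau) = x_0 < x_1 < \cdots < x_m, \qquad 1 \leq a_j < d(x_{j-1},x_j), \]
the chain $Y = \{x_1,\ldots,x_m\}$ lies in $U$ and satisfies $\tau \cup \sigma_Y \in \Sigma$, and $\beta \in \Bcal(\tau \cup \sigma_Y)$. The proposition is the case $U = \Xcal$, $\tau = \emptyset$.

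The claim is trivial for $U = \emptyset$. Otherwise let $x \in U$ be minimal and put $U^- = U \setminus \{x\}$. By Theorem~\ref{thm: factorisation}, $V_U(\tau)$ is the strict transform of $V_{U^-}(\tau)$ under the blowup of $V_{U^-}(\sigma_x)$. It is therefore the blowup of $V_{U^-}(\tau)$ along its intersection with $V_{U^-}(\sigma_x)$, and the exceptional divisor is the restriction of $D_x$.

This intersection is nonempty if and only if $\tau \cup \sigma_x \in \Sigma$ and $\tp(\tau \cup \sigma_x) \notin U^-$. Since $\tp(\tau \cup \sigma_x) \geq x$ and $U$ is an upper set, the second condition means that $\tp(\tau \cup \sigma_x) = x$. Equivalently, $\tp(\tau) < x$.

If the intersection is empty then $V_U(\tau) = V_{U^-}(\tau)$, and no chain in the claim contains $x$. If it is nonempty, it equals $V_{U^-}(\tau \cup \sigma_x)$ and has codimension
\[ |\sigma_x \setminus \tau| = d(\tp(\tau),x). \]
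Apply Section~\ref{sec: blowup formula}, using the inductive hypothesis for $U^-$ twice. The basis for $V_{U^-}(\tau)$ contributes the chains avoiding $x$. The basis for $V_{U^-}(\tau \cup \sigma_x)$ contributes the chains with $x_1 = x$, because $\tp(\tau \cup \sigma_x) = x$. Since $x$ is minimal in $U$, there are no other chains.
\end{proof}

\section{Products of simplices: bipermutahedral fan} \label{sec: simplices}

\noindent Fix $k \geq 1$ and let $N = (N_E)^k$. Let $r_{i,c}$ be the image of the $i$th standard basis vector in the $c$th factor. These are the rays of the fan $\Gamma^k$ of $(\PP^{n-1})^k$. A set of rays spans a cone if and only if it omits at least one ray from each factor. The labelling is a threading, and we define
\[ \Sigma_E^{(k)} \colonequals \Sh(\Gamma^k). \]
Here $\Xcal$ is the set of nonconstant functions $E \to \{0,1,\ldots,k\}$. For a chain $Y \subseteq \Xcal$ and $1 \leq c \leq k$ put
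\[ B_c(Y) \colonequals \{ i \in E : y(i) = c \text{ for some } y \in Y \}. \]
Then $Y$ is admissible if and only if $B_c(Y) \neq E$ for every $c$. For $k=1$ the admissible chains are the flags of proper nonempty subsets, and we recover $\Sigma_E$.

\subsection{Two factors} We recall the combinatorial description of the bipermutahedral fan from \cite[Section~2]{ADH}. A \textbf{bisubset} $S|T$ is a pair of nonempty subsets of $E$, not both equal to $E$, with $S \cup T = E$. The rays of $\Sigma_{E,E}$ are generated by the vectors
\[ e_{S|T} \colonequals e_S + f_T = \sum_{i \in S} e_i + \sum_{i \in T} f_i. \]
A set of bisubsets spans a cone if and only if it can be indexed so that
\begin{equation} \label{eqn: biflag} S_1 \subseteq \cdots \subseteq S_m, \qquad T_1 \supseteq \cdots \supseteq T_m, \qquad \bigcup_{j=1}^m (S_j \cap T_j) \neq E. \end{equation}

\begin{theorem} \label{thm: bipermutahedron} The lattice isomorphism
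\[ r_{i,1} \mapsto e_i, \qquad r_{i,2} \mapsto e_i - f_i \]
identifies $\Sigma_E^{(2)}$ with $\Sigma_{E,E}$. Hence $\Sigma_{E,E}$ is the normal fan of the truncation of $\Delta_E \times \Delta_E$ described in Theorem~\ref{thm: W}.
\end{theorem}

\begin{proof} Given $x \colon E \to \{0,1,2\}$ set
\[ S = \{ i : x(i) \geq 1\}, \qquad T = \{ i : x(i) \leq 1 \}. \]
This is a bijection onto the pairs with $S \cup T = E$. The three constant functions give $(\emptyset,E)$, $(E,E)$ and $(E,\emptyset)$, so $\Xcal$ is identified with the set of bisubsets. Since $f_E = 0$, the vector $v_x$ is sent to
\[ e_S - f_{E \setminus T} = e_{S|T}. \]
We have $x \leq x^\prime$ if and only if $S \subseteq S^\prime$ and $T \supseteq T^\prime$. So chains in $\Xcal$ correspond to the first two conditions in \eqref{eqn: biflag}. For a nonempty chain $Y$ we have
\[ B_1(Y) = \bigcup_j (S_j \cap T_j), \qquad B_2(Y) = E \setminus T_m. \]
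The second set is always proper, so admissibility is the third condition in \eqref{eqn: biflag}. This identifies the fans.

Now put $B = x^{-1}(1)$ and $C = x^{-1}(2)$. The cone $\sigma_x$ is dual to the face $\Delta_{E \setminus B} \times \Delta_{E \setminus C}$, and $|x| = |B| + 2|C|$. Apply Theorem~\ref{thm: factorisation} in order of decreasing $|x|$, omitting the trivial subdivisions at rays. By Remark~\ref{rmk: rank} the centres with a given value of $|x|$ are disjoint. Their union is smooth and $S_E$-invariant.
\end{proof}

In coordinates $(z,w)$ on $\R^E \times \R^E$, the maximal cones of the starting fan are the domains of linearity of $\min_i(z_i + w_i) + \min_i(-w_i)$. The starting polytope is thus the Minkowski sum of the diagonal simplex with the negative of the standard simplex in the second factor.

\begin{example} For $n=2$ we truncate two opposite vertices of a square and obtain the hexagon. For $n=3$ we truncate $18$ faces of a product of two triangles, in four rounds:
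\[
\begin{array}{c|c|l}
|x| & x \text{ up to permutation} & \text{faces} \\ \hline
5 & 221 & 3 \text{ edges} \\
4 & 211,\ 220 & 3 \text{ edges and } 3 \text{ triangles} \\
3 & 210 & 6 \text{ squares} \\
2 & 110 & 3 \text{ triangles}
\end{array}
\]
Together with the $6$ original facets, this accounts for the $24$ bisubsets.
\end{example}

\subsection{Monomial basis} We return to arbitrary $k$. Let $h_c$ be the pullback of the hyperplane class from the $c$th factor of $(\PP^{n-1})^k$.

\begin{theorem} \label{thm: monomial basis} The ring $A^*(\Sigma_E^{(k)})$ has a $\Z$-basis consisting of the monomials
\[ D_{x_1}^{a_1} \cdots D_{x_m}^{a_m} \, h_1^{b_1} \cdots h_k^{b_k}, \]
where $Y = \{x_1 < \cdots < x_m\}$ is a chain in $\Xcal$, $x_0 = 0$, and
\[ 1 \leq a_j < d(x_{j-1},x_j), \qquad 0 \leq b_c < n - |B_c(Y)|. \]
This basis is permuted by $S_E$.
\end{theorem}

\begin{proof} The bounds on the $b_c$ force $Y$ to be admissible. The orbit closure $V(\sigma_Y)$ is a product of linear subspaces of dimensions $n - 1 - |B_c(Y)|$. We may therefore take the given monomials in the $h_c$ as $\Bcal(\sigma_Y)$ in Proposition~\ref{prop: chow}. The symmetric group fixes each $h_c$, permutes the $D_x$, and preserves the bounds.
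\end{proof}

\begin{example} Take $n=3$ and $k=2$, and count basis elements by degree. The empty chain contributes $(1+q+q^2)^2$. The chains with one element contribute $18q + 30q^2 + 18q^3$. Up to permutation, the contributing chains with two elements are
\[ 110 < 220, \qquad 110 < 212, \qquad 120 < 221, \]
and they give $(3+6+6)q^2$. The total is $1 + 20q + 48q^2 + 20q^3 + q^4$, the biEulerian polynomial of \cite{Ardila}.
\end{example}

The character of this permutation representation has a closed form. Define $A_{\ell,k}(q)$ by
\[ \sum_{m \geq 0} \binom{m+k}{k}^{\ell} q^m = \frac{A_{\ell,k}(q)}{(1-q)^{k\ell+1}}. \]
This is the descent polynomial of the multiset containing each of $\ell$ letters $k$ times \cite{MacMahon}, and it is real-rooted \cite{Simion}. The following computation uses the method of Stembridge \cite{Stembridge}, who treats the case $k=1$.

\begin{proposition} If $g \in S_E$ has cycle lengths $n_1,\ldots,n_\ell$ then
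\[ \sum_j \tr\big(g \,\big|\, A^j(\Sigma_E^{(k)})\big)\, q^j = A_{\ell,k}(q) \prod_{i=1}^\ell \left( \frac{1-q^{n_i}}{1-q} \right)^{k}. \]
In particular $\Sigma_E^{(k)}$ has $h$-polynomial $A_{n,k}(q)$.
\end{proposition}

\begin{proof} Let $R$ be the rational Stanley--Reisner ring of the fan and let $M$ be the dual lattice of $N$. Then $R$ is free over $\operatorname{Sym}(M_\Q)$, and is isomorphic to $A^*_\Q \otimes \operatorname{Sym}(M_\Q)$ as a graded representation. The graded trace of $g$ on $\operatorname{Sym}(M_\Q)$ is $(1-q)^k \prod_i (1-q^{n_i})^{-k}$.

The monomials of $R$ correspond to the points of $N$, that is, to arrays $(t_{i,c})$ of non-negative integers with a zero in every column. By \eqref{eqn: s on cone} the degree is $\max_i s_{i,1}$, the largest row sum. The arrays fixed by $g$ are those whose rows are constant along cycles, so we may regard them as having $\ell$ rows.

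An arbitrary non-negative array with $\ell$ rows is obtained uniquely from one with a zero in every column, by adding a non-negative constant to each column. This raises the largest row sum by the total of the constants. There are $\binom{m+k}{k}^\ell$ arrays with largest row sum at most $m$. The graded trace of $g$ on $R$ is therefore
\[ (1-q)^{k+1} \sum_{m \geq 0} \binom{m+k}{k}^\ell q^m. \]
Dividing by the trace on $\operatorname{Sym}(M_\Q)$ gives the result.
\end{proof}

\subsection{Polytopal basis} Let $u_{i,c}$ be the coordinates on $(\R^E)^k$, which surjects onto $N_\R$. A polytope $Q$ in the dual space has support function $\varphi_Q(u) = \min_{q \in Q} \langle q,u \rangle$. We call $Q$ a \textbf{deformation} if $\varphi_Q$ is linear on the preimage of every cone of $\Sigma_E^{(k)}$.

Let $\Delta^{(c)}$ be the standard simplex in the $c$th factor, with support function $\mu_c \colonequals \min_i u_{i,c}$. The vertices of the product $\Delta^{(1)} + \cdots + \Delta^{(k)}$ are indexed by words $i_1 \cdots i_k$ in the alphabet $E$.

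\begin{definition} For nonzero $x \in L$, the polytope $Q_x$ is the convex hull of those words $i_1 \cdots i_k$ whose last letter $i = i_k$ satisfies
\[ x(i) > 0 \qquad \text{and} \qquad i_c = i \text{ for all } c \geq x(i). \]
\end{definition}

For $k=2$, with $B$ and $C$ as above, these are the words $ii$ for $i \in B$ together with the words $ji$ for $j \in E$ and $i \in C$.

\begin{theorem} \label{thm: polytopal basis} Each $Q_x$ is a deformation. Up to translation, every deformation is uniquely a signed Minkowski combination of
\[ \Delta^{(1)},\ldots,\Delta^{(k)} \qquad \text{and} \qquad Q_x \quad (x \in \Xcal,\ |\sigma_x| \geq 2). \]
The corresponding nef classes form a $\Z$-basis of the Picard group. Moreover $\Sigma_E^{(k)}$ is the normal fan of
\begin{equation} \label{eqn: Minkowski sum} \sum_{c=1}^k \Delta^{(c)} + \sum_{x \in L,\ |\sigma_x| = 2} Q_x. \end{equation}
\end{theorem}

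\begin{proof} We have $t_{i,c} = u_{i,c} - \mu_c$. For nonzero $x \in L$ define
\[ m_x \colonequals \min_{i \,:\, x(i) > 0} s_{i,x(i)}. \]
By Lemma~\ref{lem: order type} this is linear on the cones of $\Sigma_E^{(k)}$. Furthermore
\begin{equation} \label{eqn: support of Q} m_x + \mu_1 + \cdots + \mu_k = \min_{i \,:\, x(i) > 0} \Big( \sum_{c < x(i)} \mu_c + \sum_{c \geq x(i)} u_{i,c} \Big) = \varphi_{Q_x}, \end{equation}
so $Q_x$ is a deformation.

Let $G$ be the group of functions on $(\R^E)^k$ which are integral linear on the preimage of every cone. The Picard group is the quotient of $G$ by the linear functions. Each element of $G$ descends to $N_\R$ after subtracting a unique integer combination of the $\mu_c$. Since the fan is smooth, the functions which descend are freely determined by their integer values at the vectors $v_y$ for $y \in \Xcal$. By \eqref{eqn: s on cone},
\[ m_x(v_y) = \begin{cases} 1 & \text{if } x \leq y, \\ 0 & \text{otherwise.} \end{cases} \]
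This matrix is unitriangular. So $G$ has a basis consisting of the $\mu_c$ and the $m_x$ for $x \in \Xcal$.

If $\sigma_x = \{r_{i,c}\}$ then $m_x = \sum_{b \geq c} (u_{i,b} - \mu_b)$. We may therefore replace these basis elements by the linear functions $u_{i,c}$. By \eqref{eqn: support of Q} we may replace each of the remaining $m_x$ by $\varphi_{Q_x}$. This gives the basis of the Picard group, and tensoring with $\R$ gives the statement about Minkowski combinations.

The polytope \eqref{eqn: Minkowski sum} is a deformation. Conversely, on a maximal cone of its normal fan the functions $\mu_c$ are linear, and hence so are the $s_{i,c}$. The functions $\min(s_{i,a},s_{j,b})$ for $i \neq j$ are linear there as well. Every difference $s_{i,a} - s_{j,b}$ is thus either non-negative or non-positive on the whole cone; for $i = j$ this is automatic. The order type is then constant on the interior, and by Lemma~\ref{lem: order type} the cone lies in a cone of $\Sigma_E^{(k)}$.
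\end{proof}

\section{Products of permutahedra: conormal fans} \label{sec: permutahedra}

\noindent The bipermutahedral fan also refines $\Sigma_E \times \Sigma_E$. The rays of the latter are $e_S = e_{S|E}$ and $f_T = e_{E|T}$. We call the remaining bisubsets \textbf{proper}. For a proper bisubset, the ray through $e_{S|T}$ bisects the cone $\{e_S,f_T\}$ of $\Sigma_E \times \Sigma_E$. These cones are the obvious candidates for centres, and we do not regard the idea of subdividing them as new; compare the attempts recorded in \cite[Section~8.6]{BC}. Here we determine what they can achieve.

\subsection{Obstruction} A simplicial fan is \textbf{flag} if every set of rays which pairwise span cones itself spans a cone. The fan $\Sigma_E \times \Sigma_E$ is flag, and edge subdivisions preserve this property.

\begin{proposition} \label{prop: obstruction} For $n \geq 3$, no sequence of star subdivisions of $\Sigma_E \times \Sigma_E$ produces $\Sigma_{E,E}$.
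\end{proposition}

\begin{proof} Each nontrivial step must insert $e_{S|T}$ for a proper bisubset. At that moment the cone $\{e_S,f_T\}$ is still present, because no other ray of $\Sigma_{E,E}$ meets its relative interior. Every step is therefore an edge subdivision, and the result is flag.

However, split $E$ into three nonempty blocks and consider the elements of $\Xcal$ taking the values $100$, $210$ and $221$ on these blocks. They form a chain which is not admissible, while any two of them form an admissible chain. So $\Sigma_{E,E}$ is not flag.
\end{proof}

\subsection{Flag model} In this section we order bisubsets by \textbf{inclusion}: $S|T$ is contained in $S^\prime|T^\prime$ if $S \subseteq S^\prime$ and $T \subseteq T^\prime$. This differs from the order on $\Xcal$.

\begin{definition} The fan $\Phi_E$ is obtained from $\Sigma_E \times \Sigma_E$ by subdividing the cones $\{e_S,f_T\}$ for all proper bisubsets $S|T$, with smaller bisubsets taken before larger ones.
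\end{definition}

Each of these cones survives until its turn. The result does not depend on the chosen order. Indeed, for two incomparable bisubsets the corresponding cones either have no common ray or lie in no common cone, and in both cases the subdivisions commute.

Recall that the \textbf{harmonic fan} is the coarsest refinement of $\Sigma_E \times \Sigma_E$ such that, on each cone, some index attains $\min_i(z_i+w_i)$ throughout \cite{ADH,AE}.

\begin{theorem} \label{thm: flag model} The fan $\Phi_E$ is smooth, projective and flag. It refines the harmonic fan, and has the same rays and the same $f$-vector as $\Sigma_{E,E}$.
\end{theorem}

\begin{proof} The first sentence and the description of the rays hold by construction. We next exclude certain pairs of rays:
\begin{equation} \label{eqn: forbidden} \text{if $S \subsetneq S^\prime$, $T \subsetneq T^\prime$ and $S \cup T = E$, then $e_{S|T^\prime}$ and $e_{S^\prime|T}$ do not span a cone of $\Phi_E$.} \end{equation}
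Here $S|T$ is a proper bisubset, and once $\{e_S,f_T\}$ has been subdivided the rays $e_S$ and $f_T$ are not adjacent. Let $I$ consist of $e_S$ and all subsequently inserted rays of the form $e_{S|T^{\prime\prime}}$. Let $J$ consist of $f_T$ and all subsequently inserted rays of the form $e_{S^{\prime\prime}|T}$. An edge subdivision creates no adjacency between old rays. When a ray of $I$ is inserted, it is adjacent only to $e_S$ and to rays which were adjacent to $e_S$. The same holds for $J$ and $f_T$. By induction no ray of $I$ is ever adjacent to a ray of $J$. Our ordering places $e_{S|T^\prime}$ in $I$ and $e_{S^\prime|T}$ in $J$, which proves \eqref{eqn: forbidden}.

Let $\rho$ be a nonzero cone of $\Phi_E$. It lies in a cone of $\Sigma_E \times \Sigma_E$, so the first parts of its bisubsets are nested, as are the second parts. The bisubsets of $\rho$ which are maximal under inclusion can therefore be indexed so that
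\[ S_1 \subsetneq \cdots \subsetneq S_m, \qquad T_1 \supsetneq \cdots \supsetneq T_m. \]
If $m=1$, choose $i \notin S_1 \cap T_1$. If $m \geq 2$ then $S_1 \cup T_2 \neq E$ by \eqref{eqn: forbidden}, and we choose $i \notin S_1 \cup T_2$. In both cases $i \notin S \cap T$ for every bisubset $S|T$ of $\rho$. The index $i$ then attains the minimum of $z_j + w_j$ on every generator of $\rho$, and hence on all of $\rho$. So $\Phi_E$ refines the harmonic fan.

By \eqref{eqn: biflag} the same is true of $\Sigma_{E,E}$. The function
\[ \psi \colonequals \max_i z_i + \max_i w_i - \min_i (z_i + w_i) \]
descends to $N_E \times N_E$, is linear on the cones of both fans, and takes the value $1$ on every $e_{S|T}$. Both fans are smooth and complete, so both have $h$-polynomial
\[ (1-q)^{2n-2} \sum_{p \in N_E \times N_E} q^{\psi(p)}. \qedhere \]
\end{proof}

\begin{corollary} \label{cor: conormal} Let $\mathrm{M}$ be a matroid on $E$ without loops or coloops, with dual $\mathrm{M}^\perp$. The product of Bergman fans $\Sigma_{\mathrm{M}} \times \Sigma_{\mathrm{M}^\perp}$ admits a canonical sequence of edge subdivisions whose result has the same support and rays as the conormal fan, and has every cone contained in a cone of the harmonic fan.
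\end{corollary}

\begin{proof} The product is a subfan of $\Sigma_E \times \Sigma_E$, and the conormal fan is the subfan of $\Sigma_{E,E}$ with the same support \cite{ADH}. Restrict the construction of $\Phi_E$ to this support.
\end{proof}

\begin{corollary} The $\gamma$-vector of the biEulerian polynomial $A_{n,2}(q)$ is the $f$-vector of a flag simplicial complex.
\end{corollary}

\begin{proof} The complex underlying $\Sigma_E$ is an iterated edge subdivision of the boundary of a cross-polytope, since the permutahedron is a flag nestohedron \cite{Volodin}. The same then holds for $\Sigma_E \times \Sigma_E$ and for $\Phi_E$. The $\gamma$-vector of any such complex is the $f$-vector of a flag complex \cite{AV}, and $\Phi_E$ has $h$-polynomial $A_{n,2}(q)$ by Theorem~\ref{thm: flag model}.
\end{proof}

\end{document}
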